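\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ve}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\PD}{\mathrm{PD}}

\title{Poisson--Dirichlet limits for the hubs of the\\ Bianconi--Barab\'asi tree and for branching\\ populations with unbounded fitness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bianconi--Barab\'asi tree is a preferential attachment model in which each vertex has a random fitness. Its large degrees have been studied for bounded fitness, while for unbounded fitness it has been open how the edges are shared among the leading vertices. We solve this problem when the hazard rate of the fitness is regularly varying with index $\alpha-1\ge0$, which includes exponential and Gaussian tails. The ranked degrees in the tree with $n$ vertices, divided by $n$, converge to the Poisson--Dirichlet distribution with parameters $(\kappa,0)$, where $\kappa=\alpha^{-1/(\alpha-1)}$, and $\kappa=1/e$ for $\alpha=1$. Almost surely, the vertex of largest degree arrived at step $n^{\kappa/\alpha+o(1)}$, and its fitness is asymptotically $\kappa$ times the largest fitness in the tree. The results hold for a class of branching processes with selection and mutation, observed at a fixed size or at a fixed time, and we also determine the superexponential growth of these processes.
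\\

\noindent{\bf Keywords:} Preferential attachment with fitness; House-of-cards model; Condensation; Poisson--Dirichlet distribution; Branching processes.\\

\noindent{\bf MSC2020 Classification:} 60J80, 05C80, 60G55, 92D15.
\end{abstract}

\section{Introduction}

The ranked sizes of the families in a growing population record how strongly selection has concentrated it. A basic model is the stochastic version of Kingman's house-of-cards model \cite{kingman}. Individuals reproduce at a rate equal to their fitness, and each mutant founds a family whose fitness is drawn afresh from a distribution $\mu$. The same process describes the network model of Bianconi and Barab\'asi \cite{bb1,bb2}, where a new vertex attaches to an old one with probability proportional to degree times fitness. Families then correspond to vertices and family sizes to degrees.

Borgs et al.~\cite{borgs} proved that the network has an ``innovation-pays-off'' phase, in which a positive fraction of the total degree keeps moving to vertices of higher fitness; see also \cite{do}. They asked for a quantitative description of this phase: how are the links distributed among the fittest vertices, and at what rate do new vertices take over? Progress has been made for bounded fitness. Dereich \cite{dereich} described the condensate in a variant with deterministic normalization. Dereich, Mailler and M\"orters \cite{dmm} found the size, age and fitness of the largest family when $\mu$ is regularly varying at its upper endpoint, and showed that its share of the population tends to zero in probability. Mailler, M\"orters and Senkevich \cite{mms} treated the largest family for further bounded distributions. Both \cite{dmm} and \cite{mms} set the unbounded case aside, the latter pointing to the superexponential growth that it produces.

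Less is known for unbounded fitness, although exponential fitness was already considered in \cite{bb1}. The limiting degree distribution is then degenerate \cite{iyer}, so it does not reveal where the edges go. Iyer and Lodewijks \cite{il} studied the limiting infinite tree in explosive cases. For a related model with discrete generations, Park et al.~\cite{park1,park2} determined the growth of the population for fitness of Fr\'echet and Gumbel type, and in \cite{park2} they obtained a Gaussian fitness profile in a simplified model. To our knowledge, no limit law for the relative sizes of the large families has been obtained for the Bianconi--Barab\'asi tree with unbounded fitness.

Here we answer both questions of Borgs et al.~for distributions whose hazard rate is regularly varying with index $\alpha-1\ge0$. Put
\begin{equation}\label{eq:constants}
\kappa:=\alpha^{-1/(\alpha-1)}\quad(\kappa:=1/e\ \text{ if }\alpha=1),\qquad \lambda:=\kappa/\alpha .
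\end{equation}
Our main result, Theorem \ref{thm:pd}, shows that the ranked family frequencies converge to the Poisson--Dirichlet law with parameters $(\kappa,0)$. In the network, a bounded number of hubs therefore receives all but a small fraction of the edges, and no single hub receives them all. Theorem \ref{thm:as} shows that in a population of size $n$, the leading families were founded when the size was $n^{\lambda+o(1)}$.

One step of the proof, from first moments to almost sure bounds, uses an idea of Gunnarsson, Leder and Zhang \cite{glz}, who studied the site frequency spectrum of neutral mutations. They express the quantity of interest through differences of increasing processes and bound a discounted time integral of first moments. Following Harris \cite{harris}, they then use monotonicity to turn the integral bound into an almost sure statement. They pass to a fixed population size by approximating its hitting time. In our setting no single discount rate is available, since the mean population can be infinite. We therefore take differences of the subpopulations obtained by capping the fitness at successive levels, and discount each difference at its own rate. This gives a variational equation for the times at which fitness records occur. Solving it locates the leading families, and a conditional Poisson approximation gives their sizes.

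Section 2 defines the model and Section 3 states the results. Section 4 proves Theorem \ref{thm:pd} from four intermediate statements. Section 5 applies the results to the Bianconi--Barab\'asi tree. The remaining proofs are in Section 6.

\section{Model}

\subsection{Branching process with selection and mutation}

Fix $\theta>0$, $\vartheta\in[0,\min(1,\theta)]$ and a probability distribution $\mu$ on $(0,\infty)$. Individuals never die. An individual of fitness $F$ produces a clone at rate $(1-\vartheta)F$, a mutant at rate $(\theta-\vartheta)F$, and both at once at rate $\vartheta F$. Thus clones are born at total rate $F$ and mutants at total rate $\theta F$. A clone has the fitness of its parent and joins the same family. A mutant founds a new family with an independent fitness of law $\mu$. We start from one individual with fitness of law $\mu$. This is the reinforced branching process of \cite{dmm}, whose parameters $\beta,\gamma$ correspond to $\theta=\beta/\gamma$ and $\vartheta=(\beta+\gamma-1)/\gamma$ after multiplying time by $\gamma$.

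We construct the process by attaching independent lives to the vertices of the Ulam--Harris tree of families. It is then defined at all times, even if the population becomes infinite at a finite time $T_\infty$. We write $(\cF_t)$ for the natural filtration. Number the families founded before $T_\infty$ in order of appearance. Family $j$ has founding time $s_j$, fitness $F_j$ and size
\[
Z_j(t)=Y_j\big(F_j(t-s_j)\big),\quad t\ge s_j,
\]
with $Z_j(t)=0$ for $t<s_j$. The pairs $(F_j,Y_j)$ are i.i.d., and $Y_j$ is a rate-one Yule process independent of $F_j$.

Let $N(t)$ be the population size, $M(t)$ the number of families, and $B(t):=N(t)-M(t)$ the number of clonal births. The types of successive birth events are i.i.d., so almost surely
\begin{equation}\label{eq:lln}
\frac{M(t)}{N(t)}\to\frac{\theta}{1+\theta},\qquad \frac{B(t)}{N(t)}\to\frac1{1+\theta},\qquad t\uparrow T_\infty .
\end{equation}
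The time at which size $n$ is reached is $\tau_n:=\inf\{t\ge0:N(t)\ge n\}$.

For a Yule process $Y$, the martingale $e^{-v}Y(v)$ converges almost surely and in every $L^p$ to a standard exponential variable $\zeta$ \cite{an}. By Doob's inequality,
\begin{equation}\label{eq:yule}
E\sup_{v\ge0}\big(e^{-v}Y(v)\big)^p<\infty\ \ (p\geq 1),\qquad \lim_{v_0\to\infty}E\sup_{v\ge v_0}|e^{-v}Y(v)-\zeta|=0 .
\end{equation}

\subsection{Special case: The Bianconi--Barab\'asi tree}

Take $\theta=\vartheta=1$. Every birth event then adds one member to a family, chosen with probability proportional to size times fitness, and founds a new family. Regard families as vertices and join each new vertex to the chosen one. At time $\tau_{2n-1}$ we obtain the Bianconi--Barab\'asi tree with $n$ vertices, and $Z_j-1$ is the number of children of vertex $j$.

\subsection{Tail of the fitness distribution}

Let $F$ have law $\mu$ and write $P(F>u)=e^{-h(u)}$. We assume throughout:
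\begin{itemize}
\item[(A)] For large $u$, $h$ is continuously differentiable with $h'>0$, and $h'$ is regularly varying at infinity with index $\alpha-1$, where $1\le\alpha<\infty$.
\end{itemize}
Exponential and gamma distributions have $\alpha=1$, the half-normal distribution has $\alpha=2$, and a Weibull distribution of shape at least one has $\alpha$ equal to its shape.

Put $a:=1/\alpha\in(0,1]$, and let $f$ be the inverse of $h$, so that $P(F>f(y))=e^{-y}$ for large $y$. We use the following facts from \cite[Section 1.5]{bgt}. We have $uh'(u)\sim\alpha h(u)$. The ratios $h(ru)/h(u)$, $h'(ru)/h'(u)$ and $f(ru)/f(u)$ converge to $r^\alpha$, $r^{\alpha-1}$ and $r^a$, locally uniformly in $r>0$. Potter's bound gives $f(ry)\ge C^{-1}r^{a/2}f(y)$ for $r\ge1$ and large $y$. The constants \eqref{eq:constants} satisfy
\begin{equation}\label{eq:relations}
\kappa=\alpha\lambda=\lambda^a<1,\qquad \lambda^{1-a}=a,\qquad \lambda\le 1/e .
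\end{equation}

\subsection{Ranked family frequencies}

Let $\mathbf P(t)=(P_1(t),P_2(t),\dots)$ be the numbers $(Z_j(t)-1)/B(t)$, $j\le M(t)$, arranged in decreasing order and followed by zeros. We set $\mathbf P(t)=0$ if $B(t)=0$. Founders are left out because, by \eqref{eq:lln}, they form a fixed fraction of the population.

For $0<\kappa<1$, take a Poisson process on $(0,\infty)$ with intensity proportional to $w^{-1-\kappa}dw$, rank its points and divide them by their sum. The law of the resulting sequence is the Poisson--Dirichlet distribution with parameters $(\kappa,0)$, denoted $\PD(\kappa)$. A size-biased pick from it has the $\mathrm{Beta}(1-\kappa,\kappa)$ distribution \cite{py}.

\section{Results}

\subsection{General case}

The first theorem describes how the population is shared among the large families. Its fixed-time version needs the condition
\begin{equation}\label{eq:nonexpl}
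\int^\infty\frac{dy}{f(y)}=\infty ,
\end{equation}
which holds whenever $\alpha>1$, and also for exponential and gamma distributions.

\begin{theorem}\label{thm:pd}
Assume {\rm(A)}.
\begin{enumerate}[(1)]
\item If \eqref{eq:nonexpl} holds, then $\mathbf P(t)$ converges in distribution in $\ell^1$ to $\PD(\kappa)$ as $t\to\infty$.
\item $\mathbf P(\tau_n)$ converges in distribution in $\ell^1$ to $\PD(\kappa)$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Section \ref{sec:main} and Sections \ref{sec:moments}--\ref{sec:poissonproof}.
\end{proof}

The limit depends on $\mu$ only through $\alpha$, and it does not depend on $\theta$ or $\vartheta$. By \eqref{eq:lln}, the sizes of the largest families divided by $N$ converge jointly to $(1+\theta)^{-1}$ times the corresponding coordinates of $\PD(\kappa)$. The second theorem gives the growth of the population and identifies the leading families.

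\begin{theorem}\label{thm:as}
Under {\rm(A)}, the following hold almost surely.
\begin{enumerate}[(1)]
\item $T_\infty=\infty$ if and only if \eqref{eq:nonexpl} holds. In that case, for any large fixed $y_0$,
\[
\tau_n\sim\frac1\kappa\int_{y_0}^{\log n}\frac{dy}{f(y)} .
\]
\item The largest fitness present at time $\tau_n$ is asymptotic to $f(\log n)$, and the largest family has size $n^{1-o(1)}$. For any indices $j_n$ with $Z_{j_n}(\tau_n)=n^{1-o(1)}$,
\[
\frac{\log j_n}{\log n}\to\lambda,\qquad \frac{F_{j_n}}{f(\log n)}\to\kappa .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Section \ref{sec:asproof}.
\end{proof}

\subsection{Special cases: Exponential and Gaussian tails}

For the standard exponential distribution, $f(y)=y$ and $\kappa=\lambda=1/e$. The limit law is $\PD(1/e)$, and $\log\log N(t)\sim t/e$ almost surely. At size $n$ the leading families have index $n^{1/e+o(1)}$ and fitness asymptotic to $(\log n)/e$.

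For the standard half-normal distribution, $f(y)\sim\sqrt{2y}$, $\kappa=1/2$ and $\lambda=1/4$. The limit law is $\PD(1/2)$, and $\log N(t)\sim t^2/8$ almost surely. The leading families have index $n^{1/4+o(1)}$ and half the largest fitness present.

\subsection{Connection to previous results}

Godr\`eche and Luck \cite{gl} predicted an infinite hierarchy of macroscopic hubs in the condensed phase. For bounded fitness with a regularly varying tail, this was disproved in \cite{dmm}. Theorem \ref{thm:pd} shows that such a hierarchy does occur under (A), and identifies its law. Freeman and Jordan \cite{fj} obtained macroscopic degrees by changing the attachment rule.

Stable and Poisson--Dirichlet laws are known for a single wave of advantageous mutants arising from an exponentially growing population. Their index is the ratio of the old growth rate to the new one; see Durrett and Moseley \cite{dm} and Durrett et al.~\cite{dflmm}. Our $\kappa$ has the same interpretation. Here, however, there are infinitely many waves, and both rates are produced by the process itself, so the ratio has to be found. The description of growth by a maximum over earlier record families is close to the approach of \cite{park1,park2}, and Theorem \ref{thm:as}(1) is a continuous-time counterpart of their growth results.

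We do not treat tails with $\alpha<1$, or unbounded tails lighter than every Weibull tail. The condition $\alpha\ge1$ is used to show that the variational equation below has only one solution.

\section{Proof of Theorem \ref{thm:pd}}\label{sec:main}

We write $C$ for a finite constant that may change between lines. In almost sure statements it may be random. ``With high probability'' means with probability tending to one.

\subsection{Decomposition into increasing processes}

Fix an integer $y_0$ so large that $f$ is defined and at least $1$ on $[y_0,\infty)$, the regularity in (A) holds on $[f(y_0),\infty)$, and
\begin{equation}\label{eq:q}
\theta E\Big[\frac{F}{\rho-F};\,F\le\rho-1\Big]\le\frac12\qquad\text{for all }\rho\ge f(y_0).
\end{equation}
This is possible because the left side is at most $\theta(2E[F]/\rho+E[F;F>\rho/2])$.

Let $y\ge y_0$ be an integer. A family is \emph{$y$-capped} if it and all its ancestral families have fitness at most $f(y)$. It is a \emph{$y$-pioneer} if its fitness exceeds $f(y)$ while all its ancestral families are $y$-capped. Every family that is not $y$-capped is, or descends from, exactly one $y$-pioneer. Let $K_y$ be the index of the first family with fitness above $f(y)$, and let $\sigma_y:=s_{K_y}$. For real $y$ we put $\sigma_y:=\sigma_{\lfloor y\rfloor}$.

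Let $N_y(t)$ count the individuals in $y$-capped families at time $t$. Then
\begin{equation}\label{eq:decomp}
N(t)=N_{y_0}(t)+\sum_{y\ge y_0}D_y(t),\qquad D_y:=N_{y+1}-N_y .
\end{equation}
The difference $D_y$ counts a fixed set of individuals according to their birth times. So it is increasing, and it vanishes before $\sigma_y$. For any such counting process $D$ and any $\rho>0$, monotonicity gives
\begin{equation}\label{eq:monotone}
D(t)\le e^{\rho t}\|D\|_\rho\quad\text{for all }t,\qquad \|D\|_\rho:=\rho\int_0^\infty e^{-\rho v}D(v)\,dv .
\end{equation}
Note that $\|D\|_\rho$ is the sum of $e^{-\rho v}$ over the birth times $v$ being counted. As in \cite{glz}, one first-moment bound on the integral thus controls the whole path. We discount $D_y$ at the rate $\rho_y:=f(y+1)+1$.

\begin{lemma}\label{lem:layers}
Almost surely, $\log N(\sigma_y)\sim y$, and $N_{y_0}(t)\le Ce^{Ct}$ for all $t\geq 0$. Moreover, for integers $y\to\infty$ and all $t\ge\sigma_y$,
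\begin{equation}\label{eq:layers}
D_y(t)\le e^{\rho_y(t-\sigma_y)+o(y)},\qquad Z_{K_y}(t)\ge e^{f(y)(t-\sigma_y)-o(y)},
\end{equation}
where the terms $o(y)$ do not depend on $t$.
\end{lemma}

\begin{proof}
Section \ref{sec:layersproof}.
\end{proof}

\subsection{Limit theorem for the record times}

Lemma \ref{lem:layers} suggests that $x\approx\max_{y\le x}f(y)(\sigma_x-\sigma_y)$. To describe the solution, define
\[
V(\xi):=\frac1\kappa\int_1^\xi z^{-a}dz,\qquad G(r):=r^{-a}+V(r),\qquad \Phi(r,\xi):=r^a\big(V(\xi)-V(r)\big).
\]
The function $\Phi$ extends continuously to $r=0$ with $\Phi(0,\xi)=0$. By \eqref{eq:relations}, $G(\lambda)=0$ and $G'(r)=r^{-a-1}(r-\lambda)/\kappa$. Hence $G\ge0$, with $\lambda$ as its only zero. Since $\Phi(r,1)=1-r^aG(r)$,
\begin{equation}\label{eq:gap}
\Phi(\lambda,1)=1,\qquad \Phi(r,1)<1\quad\text{for }r\ne\lambda .
\end{equation}

\begin{proposition}\label{prop:records}
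Almost surely, as $x\to\infty$, we have $\sigma_x=o(x)$ and
\begin{equation}\label{eq:records}
\frac{f(x)}x\,(\sigma_{\xi x}-\sigma_x)\to V(\xi)\qquad\text{locally uniformly in }\xi>0 .
\end{equation}
For $\xi>0$ and arbitrary times $t=t(x)$, the relation $\log N(t)\sim\xi x$ is equivalent to $(f(x)/x)(t-\sigma_x)\to V(\xi)$. It implies
\begin{equation}\label{eq:profile}
\max_{y_0\le y\le2\xi x}\Big|\frac{\rho_y(t-\sigma_y)}x-\Phi(y/x,\xi)\Big|\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Section \ref{sec:recordsproof}.
\end{proof}

\subsection{Reduction to early pioneers}

By \eqref{eq:gap} and \eqref{eq:profile}, a population of size $e^x$ is carried by the layers $D_y$ with $y\approx\lambda x$. We will condition on the capped population at a slightly lower level.

Let $0<\ve<1/4$ and $0<\eta<\min(\ve,\lambda/2)$. For an integer $y\ge y_0$, put
\begin{equation}\label{eq:ty}
x:=\frac y{\lambda-\eta},\qquad t_y(\xi):=\sigma_y+\frac x{f(x)}\big(V(\xi)-V(\lambda-\eta)\big).
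\end{equation}
By Proposition \ref{prop:records}, for fixed $\eta$ and $\xi$, almost surely
\begin{equation}\label{eq:predict}
\log N(t_y(\xi))\sim\xi x\qquad\text{as }y\to\infty .
\end{equation}
Call a $y$-pioneer \emph{early} if it is founded by time $t_y(\lambda+\ve)$. Call a family a \emph{follower} if it is a strict descendant of an early pioneer, and if it and all families strictly between it and the pioneer have fitness at most $f(y)/2$. Let $R_y(t)$ count the individuals at time $t$ whose family is neither an early pioneer nor a follower.

\begin{lemma}\label{lem:reduce}
For every $\ve\in(0,1/4)$ there are deterministic $\eta$ as above and $c\in(0,\ve)$ such that, almost surely, the following hold for all large $y$:
\begin{enumerate}[{\rm(G1)}]
\item $|\log N(t_y(\xi))-\xi x|\le cx/2$ for $\xi\in\{1-c,\,1+c,\,1+2c\}$;
\item $f(y)\big(t_y(1+2c)-\sigma_y\big)\le(1-4c)x$;
\item $R_y(t_y(1+2c))\le e^{(1-4c)x}$;
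\item no family founded by time $t_y(\lambda+\ve)$ has fitness above $f((\lambda+2\ve)x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Section \ref{sec:reduceproof}.
\end{proof}

From now on, $\eta$ and $c$ are the values that this lemma attaches to $\ve$.

\subsection{Poisson approximation}

Let $\cG_y$ be generated by the tree of $y$-capped families, their fitnesses, and the birth times of all their clones and mutant offspring. These $\sigma$-fields increase with $y$. The founding times of the $y$-pioneers are $\cG_y$-measurable, and so are $\sigma_y$ and $t_y(\xi)$. Given $\cG_y$, the pioneers have i.i.d.\ fitnesses with law $P(F\in\cdot\mid F>f(y))$, and they start independent copies of the process with these initial fitnesses. Indeed, $\cG_y$ involves the life of a pioneer only through the event that its fitness exceeds $f(y)$. The same statements hold if $y$ is a \emph{stopping level}, that is, a random integer with $\{y=l\}\in\cG_l$ for each $l$.

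Let $\cI$ be the set of early pioneers. It is $\cG_y$-measurable, nonempty and finite. For a $\cG_y$-measurable time $t>t_y(\lambda+\ve)$, put
\[
L_i:=F_i(t-s_i),\qquad p_i(v):=P(L_i>v\mid\cG_y),\qquad \nu(v):=\sum_{i\in\cI}p_i(v).
\]
With $v_i:=f(y)(t-s_i)$, we have $p_i(v)=1$ for $v\le v_i$, and
\begin{equation}\label{eq:pi}
p_i(v)=\exp\big\{y-h\big(v/(t-s_i)\big)\big\},\qquad v\ge v_i .
\end{equation}
On $[\max_iv_i,\infty)$, the function $\nu$ is continuous and strictly decreasing, from a value at least $1$ to $0$. Let $z=z(t)$ be the unique point of this interval with $\nu(z)=1$. It is $\cG_y$-measurable and continuous in $t$. Let $\zeta_i$ be the martingale limit of $Y_i$. Define $w_i:=\zeta_ie^{L_i-z}$ for $i\in\cI$, and $w_j:=0$ for all other families.

\begin{proposition}\label{prop:poisson}
Consider a sequence of triples $(\ve,y,t)$ with the following properties. The numbers $\ve$ are deterministic and tend to $0$. Each $y\ge c^{-2}$ is a stopping level, at which {\rm(G1)--(G4)} hold with high probability. Each $t$ is $\cG_y$-measurable and lies in $[t_y(1-c),t_y(1+c)]$. Put $\varphi:=f(\lambda x)$. Then:
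\begin{enumerate}[(1)]
\item The ranked sequence of the $w_i$ converges in distribution in $\ell^1$ to the ranked points of a Poisson process with intensity $\Gamma(1+\kappa)\,\kappa w^{-1-\kappa}dw$.
\item For every $A>0$, in probability,
\[
\sup_{|u|\le A}\ \sum_j\big|e^{-z}\big(Z_j(t+u/\varphi)-1\big)_+-e^uw_j\big|\to0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Section \ref{sec:poissonproof}.
\end{proof}

By (1), $W:=\sum_jw_j$ converges in distribution to a variable with values in $(0,\infty)$. Let $\mathbf w$ be the ranked sequence of the $w_j/W$, so that $\mathbf w$ converges in distribution to $\PD(\kappa)$. Ranking does not increase $\ell^1$ distances. Therefore (2) and \eqref{eq:lln} give, in probability,
\begin{equation}\label{eq:uniform}
\sup_{|u|\le A}\big\|\mathbf P(t+u/\varphi)-\mathbf w\big\|_1\to0,\qquad
\sup_{|u|\le A}\big|e^{-z}N(t+u/\varphi)-(1+\theta)e^uW\big|\to0 .
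\end{equation}

\subsection{Proof of the fixed-time result}

Assume \eqref{eq:nonexpl}. By Theorem \ref{thm:as}(1), whose proof does not use Theorem \ref{thm:pd}, we have $\sigma_y\to\infty$. For fixed $\ve$ and a deterministic time $t$, let $y$ be the smallest integer $l\ge\max(y_0,c^{-2})$ with $t_l(1)\ge t$. This is a finite stopping level, and it tends to infinity almost surely as $t\to\infty$.

By \eqref{eq:predict}, $t_{l-1}(1)\ge t_l(1-c)$ for all large $l$. Hence, with high probability, $t\in[t_y(1-c),t_y(1)]$ and (G1)--(G4) hold at $y$. This is true for each fixed $\ve$, so it remains true if $\ve=\ve(t)$ tends to $0$ slowly enough. On the exceptional event that $t$ lies outside the interval, replace it by $t_y(1)$. Proposition \ref{prop:poisson} then applies along any sequence $t\to\infty$, and \eqref{eq:uniform} with $u=0$ proves Theorem \ref{thm:pd}(1).

\subsection{Proof of the fixed-size result}

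Take the deterministic level $y:=\lfloor(\lambda-\eta)\log n\rfloor$, so that $x=\log n+O(1)$. Let $\ve=\ve(n)\to0$ so slowly that $y\ge c^{-2}$ and (G1)--(G4) hold with high probability. In particular, $cx\to\infty$.

Apply \eqref{eq:uniform} at the two times $t=t_y(1\pm c)$. At each of them, $z(t)-\log N(t)$ is bounded in probability. By (G1), with high probability,
\[
z(t_y(1-c))<\log n<z(t_y(1+c)).
\]
Let $t^*$ be the first time in $[t_y(1-c),t_y(1+c)]$ with $z(t^*)=\log n$, or $t^*:=t_y(1)$ if there is none. This time is $\cG_y$-measurable. By continuity, $z(t^*)=\log n$ with high probability.

Now apply \eqref{eq:uniform} at $t^*$. Its second statement shows that $N(t^*\pm A/\varphi)/n$ is close to $(1+\theta)e^{\pm A}W$. Hence
\[
\lim_{A\to\infty}\limsup_{n\to\infty}P\big(|\tau_n-t^*|>A/\varphi\big)=0 .
\]
The first statement now gives $\|\mathbf P(\tau_n)-\mathbf w\|_1\to0$ in probability. This proves Theorem \ref{thm:pd}(2).

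\section{Application: Hubs of the Bianconi--Barab\'asi tree}

Let $d_1(n)\ge d_2(n)\ge\cdots$ be the numbers of children of the vertices in the tree with $n$ vertices. Let $J_n$ be the arrival step of a vertex of maximal degree.

\begin{corollary}\label{cor:bb}
Under {\rm(A)}, the following hold as $n\to\infty$.
\begin{enumerate}[(1)]
\item $(d_k(n)/n)_{k\ge1}$ converges in distribution in $\ell^1$ to $\PD(\kappa)$.
\item The probability that two independent uniform vertices have the same parent tends to $1-\kappa$.
\item For $0<u<1$,
\[
E\,\#\{k:d_k(n)>un\}\to\frac{\sin\pi\kappa}{\pi\kappa}\Big(\frac{1-u}u\Big)^{\kappa}.
\]
\item $\log J_n/\log n\to\lambda$ almost surely.
\end{enumerate}
\end{corollary}

\begin{proof}
Section \ref{sec:corproof}.
\end{proof}

For exponential fitness, two random vertices are thus siblings with limiting probability $1-1/e$. Part (4) also allows the tail index to be estimated without observing any fitness. The function $\lambda(\alpha)$ is a continuous decreasing bijection from $[1,\infty)$ to $(0,1/e]$. Indeed, $-\log\lambda=\alpha\log\alpha/(\alpha-1)$ has derivative $(\alpha-1-\log\alpha)/(\alpha-1)^2>0$. Applying its inverse to $\min(\log J_n/\log n,\,1/e)$ gives a strongly consistent estimator of $\alpha$.

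\section{Proofs}

\subsection{Discounted first moments}\label{sec:moments}

We identify a set of individuals with its counting process.

\begin{lemma}\label{lem:moments}
Let $y_0\le y<y'$ be integers and $\rho:=f(y')+1$. Let $\cA$ consist of the individuals whose family is $y'$-capped but not $y$-capped. For a finite stopping time $s$, let $\cA^s\subset\cA$ consist of those whose $y$-pioneer is founded after $s$. Let $\cA^*\subset\cA$ consist of those whose line of families contains, after the pioneer, a family of fitness above $f(y)/2$, possibly their own. With $C$ depending only on $\theta$,
\begin{align}
E\big[e^{\rho s}\|\cA^s\|_\rho\mid\cF_s\big]&\le C\rho^3e^{-y}N_y(s),\label{eq:m1}\\
E\big[e^{\rho\sigma_y}\|\cA\|_\rho\mid\cF_{\sigma_y}\big]&\le C\rho^3\big(1+e^{-y}N_y(\sigma_y)\big),\label{eq:m2}\\
E\big[e^{\rho\sigma_y}\|\cA^*\|_\rho\mid\cF_{\sigma_y}\big]&\le C\rho^4e^{-h(f(y)/2)}\big(1+e^{-y}N_y(\sigma_y)\big).\label{eq:m3}
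\end{align}
\end{lemma}

\begin{proof}
Give a birth at time $v$ the weight $e^{-\rho v}$. Consider an individual of fitness $F\le\rho-1$ present at time $0$, and give it weight $1$. Together with its clonal descendants, it has mean number $e^{Fv}$ at time $v$. The expected total weight of this group is $\rho/(\rho-F)\le\rho$. The expected total weight of the mutants that the group produces is $\theta F/(\rho-F)\le\theta\rho$.

Now include all descendants reached through families of fitness at most $\rho-1$, and call the resulting group the capped descent of the individual. By \eqref{eq:q}, each further generation of families multiplies the expected weight of mutant births by at most $1/2$. Hence:
\begin{enumerate}[(a)]
\item the mutants produced by the capped descent have expected weight at most $2\theta\rho$;
\item the capped descent has expected weight at most $\rho+2\theta\rho^2\le C\rho^2$.
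\end{enumerate}

Apply the branching property at $s$ and measure time from $s$. Each pioneer founded after $s$ descends, through $y$-capped families, from one of the $N_y(s)$ individuals counted at time $s$. Each mutant has fitness above $f(y)$ with probability $e^{-y}$, independently of its birth time. By (a), the founders of these pioneer families have expected weight at most $2\theta\rho e^{-y}N_y(s)$. Only pioneers of fitness at most $f(y')$ contribute to $\cA^s$, so (b) gives \eqref{eq:m1}. For \eqref{eq:m2}, take $s=\sigma_y$ and add the pioneer founded at that time.

For \eqref{eq:m3}, apply (a) to the founder of a pioneer family. Each of the mutants counted there has fitness in $(f(y)/2,f(y')]$ with probability at most $e^{-h(f(y)/2)}$. Applying (b) to these mutants replaces the bound $C\rho^2$ per pioneer by $C\rho^3e^{-h(f(y)/2)}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:layers}}\label{sec:layersproof}

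\begin{proof}
The index $K_y=M(\sigma_y)$ is geometric with mean $e^y$. By the Borel--Cantelli lemma, $y^{-2}e^y\le K_y\le ye^y$ for all large $y$. With \eqref{eq:lln}, this gives $\log N(\sigma_y)\sim y$. Statement (b) above, with $\rho=f(y_0)+1$, shows that $E\|N_{y_0}\|_\rho<\infty$. The bound on $N_{y_0}$ follows from \eqref{eq:monotone}.

Use \eqref{eq:m2} with $y'=y+1$. By the conditional Markov inequality and the Borel--Cantelli lemma, almost surely for all large $y$,
\[
e^{\rho_y\sigma_y}\|D_y\|_{\rho_y}\le y^2\,C\rho_y^3\big(1+e^{-y}N(\sigma_y)\big)=e^{o(y)} .
\]
Now \eqref{eq:monotone} gives the first bound in \eqref{eq:layers}.

For the second, let $\Omega:=\sup_{v\ge0}|\log Y(v)-v|$ for a Yule process $Y$. Its $k$-th jump time is $\sum_{l\le k}E_l/l$, where the $E_l$ are i.i.d.\ standard exponential variables. Hence $\Omega\le1+\sup_k|\sum_{l\le k}(E_l-1)/l|$, which is integrable by Doob's inequality. Since $K_y$ depends only on the fitnesses, $Y_{K_y}$ is a Yule process. The corresponding variables $\Omega_y$ are identically distributed and integrable, so $\Omega_y=o(y)$ almost surely. As $F_{K_y}>f(y)$, the bound follows.
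\end{proof}

\subsection{Proof of Proposition \ref{prop:records}}\label{sec:recordsproof}

\begin{proof}
Fix an outcome for which Lemma \ref{lem:layers} holds. The rest of the argument is deterministic.

\emph{Step 1: Variational bounds.} Let $x$ be an integer. Since $Z_{K_y}(\sigma_x)\le N(\sigma_x)=e^{x+o(x)}$, the second bound in \eqref{eq:layers} gives
\begin{equation}\label{eq:upper}
\max_{y_0\le y\le x}f(y)(\sigma_x-\sigma_y)\le x+o(x).
\end{equation}
In particular, $\sigma_{2y}-\sigma_y\le Cy/f(y)$ for all $y\ge y_0$. Summing over $y,2y,4y,\dots$ and using Potter's bound, we get
\[
\sigma_x-\sigma_y\le\frac{Cy}{f(y)}\sum_{k\ge0:\,2^ky<x}2^{k(1-a/2)}\le\frac{Cy}{f(y)}\Big(\frac xy\Big)^{1-a/2}.
\]
Since $\rho_y\le Cf(y)$, it follows that
\begin{equation}\label{eq:small}
\rho_y(\sigma_x-\sigma_y)\le Cx\,(y/x)^{a/2},\qquad y_0\le y\le x .
\end{equation}
Taking $y=y_0$ shows that $\sigma_x=o(x)$. Hence $N_{y_0}(\sigma_x)=e^{o(x)}$.

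At time $\sigma_x$, all individuals but one belong to $x$-capped families. By \eqref{eq:decomp}, some $y\in[y_0,x)$ satisfies $D_y(\sigma_x)\ge e^{x-o(x)}$. The first bound in \eqref{eq:layers} then gives $\rho_y(\sigma_x-\sigma_y)\ge x-o(x)$. By \eqref{eq:small}, such a $y$ is at least $\delta x$ for large $x$, where $\delta>0$ does not depend on $x$. So $\rho_y\sim f(y)$, and
\begin{equation}\label{eq:lower}
\max_{\delta x\le y\le x}f(y)(\sigma_x-\sigma_y)\ge x-o(x).
\end{equation}

\emph{Step 2: The limit equation.} For real $x$, put $U_x(\xi):=(f(x)/x)(\sigma_{\xi x}-\sigma_x)$. These functions are nondecreasing, and by \eqref{eq:upper} they are locally bounded on $(0,\infty)$, uniformly in large $x$. By Helly's theorem, every sequence $x\to\infty$ has a subsequence along which $U_x$ converges pointwise. Let $U$ be such a limit. Then $U(1)=0$, and \eqref{eq:upper} gives
\begin{equation}\label{eq:limupper}
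U(\xi)\le U(\chi)+\xi\chi^{-a},\qquad0<\chi\le\xi .
\end{equation}
Fix $\xi$ and apply \eqref{eq:lower} at $\lfloor\xi x\rfloor$. Along a further subsequence, the maximizer divided by $x$ converges to some $\chi\in[\delta\xi,\xi]$. By monotonicity,
\begin{equation}\label{eq:limlower}
U(\xi)\ge U(\chi-)+\xi\chi^{-a}.
\end{equation}
For $\xi'>\xi$, \eqref{eq:limupper} also gives $U(\xi')\le U(\chi-)+\xi'\chi^{-a}$. Therefore
\[
0\le U(\xi')-U(\xi)\le(\xi'-\xi)(\delta\xi)^{-a},
\]
and $U$ is continuous. Put $Q:=U-V$. We have $\xi\chi^{-a}-V(\xi)+V(\chi)=\xi^{1-a}G(\chi/\xi)$. So \eqref{eq:limupper} and \eqref{eq:limlower} combine to
\begin{equation}\label{eq:bellman}
Q(\xi)=\min_{0<\chi\le\xi}\big\{Q(\chi)+\xi^{1-a}G(\chi/\xi)\big\},
\end{equation}
and the minimum is attained.

\emph{Step 3: Uniqueness.} Fix $\xi,\xi'>0$. Let $\xi_0=\xi$, and let $\xi_{i+1}\le\xi_i$ attain the minimum in \eqref{eq:bellman} at $\xi_i$. Since $G\ge0$, we have $Q(\xi_i)\le Q(\xi)$. If $\xi_i$ had a positive limit, continuity would force $G(1)=0$, whereas $G(1)=1$. Thus $\xi_i\to0$.

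For large $i$, let $k$ be the integer part of $\log(\xi'/\xi_i)/\log(1/\lambda)$, and let $r:=(\xi_i/\xi')^{1/k}$. Then $k\to\infty$ and $r=\lambda+O(1/k)<1$. As $G(\lambda)=G'(\lambda)=0$, we have $G(r)=O(k^{-2})$. Apply \eqref{eq:bellman} along the points $\xi',\xi'r,\dots,\xi'r^k=\xi_i$. Since $a\le1$,
\[
Q(\xi')\le Q(\xi_i)+\sum_{l=0}^{k-1}(\xi'r^l)^{1-a}G(r)\le Q(\xi)+k(\xi')^{1-a}G(r)=Q(\xi)+O(1/k).
\]
Hence $Q(\xi')\le Q(\xi)$ for all $\xi,\xi'$. So $Q$ is constant, and it equals $Q(1)=0$. Every subsequential limit is therefore $V$. The convergence is locally uniform because the $U_x$ are monotone and $V$ is continuous. This proves \eqref{eq:records}.

\emph{Step 4: General times.} We have $\log N(\sigma_y)\sim y$, and $V$ is continuous and strictly increasing. So each of the two relations in the proposition is equivalent to the following: for every small $\delta'>0$, eventually $\sigma_{(\xi-\delta')x}\le t\le\sigma_{(\xi+\delta')x}$.

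Suppose they hold. On $\delta'x\le y\le2\xi x$, the convergence \eqref{eq:profile} follows from \eqref{eq:records} and the regular variation of $f$. On $y\le\delta'x$, the ratio $\rho_y(t-\sigma_y)/x$ lies in $[0,C(\delta')^{a/2}]$ by \eqref{eq:small}, applied at $\lfloor2\xi x\rfloor$. On the same range, $\Phi(y/x,\xi)$ is uniformly small when $\delta'$ is small. Letting $\delta'\downarrow0$ completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:reduce}}\label{sec:reduceproof}

\begin{proof}
For any fixed $\eta$ and $c$, (G1) follows from \eqref{eq:predict}. Also $\sigma_{(\lambda+2\ve)x}>t_y(\lambda+\ve)$ for large $y$, which gives (G4).

Let $\xi$ be close to $1$, and put $t:=t_y(\xi)$, $y':=\lceil(\lambda+\eta)x\rceil$ and $\rho:=f(y')+1$. Then $\rho\sim(\lambda+\eta)^af(x)$. In the notation of Lemma \ref{lem:moments}, with the stopping time $s:=t_y(\lambda+\ve)$, each individual counted by $R_y$ lies in one of four sets:
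\begin{enumerate}[(i)]
\item the members of $y$-capped families;
\item the members of families that are not $y'$-capped;
\item $\cA^s$;
\item $\cA^*$.
\end{enumerate}
We claim that almost surely, as $y\to\infty$, their sizes at time $t$ are at most $e^{(m_k+o(1))x}$, $k=1,\dots,4$, where
\begin{align*}
m_1&:=\max_{0\le r\le\lambda-\eta}\Phi(r,\xi),\qquad m_2:=\max_{\lambda+\eta\le r\le2\xi}\Phi(r,\xi),\\
m_3&:=\ve+\eta+(\lambda+\eta)^a\big(V(\xi)-V(\lambda+\ve)\big),\\
m_4&:=-2^{-\alpha}(\lambda-\eta)+(\lambda+\eta)^a\big(V(\xi)-V(\lambda-\eta)\big).
\end{align*}

For (i) and (ii), sum the first bound in \eqref{eq:layers} over the relevant layers and use \eqref{eq:profile}. Only the $O(x)$ layers of level at most $2\xi x$ can be nonzero at time $t$, and $N_{y_0}(t)=e^{o(x)}$.

For (iii) and (iv), use the conditional Markov inequality and the Borel--Cantelli lemma. Almost surely, for all large $y$, the random variables inside the expectations in \eqref{eq:m1} and \eqref{eq:m3} are at most $y^2$ times the right sides. Now use \eqref{eq:monotone}, together with
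\[
\log N(s)\sim(\lambda+\ve)x,\qquad\log N(\sigma_y)\sim y,\qquad h(f(y)/2)\sim2^{-\alpha}y .
\]
This proves the claim.

At $\xi=1$ and $\eta=0$, \eqref{eq:relations} and \eqref{eq:gap} give
\[
m_3=1+\ve-\int_\lambda^{\lambda+\ve}z^{-a}dz<1,\qquad m_4=1-2^{-\alpha}\lambda<1,
\]
where we used $\lambda+\ve<1$. Fix $\eta>0$ so small that $m_3,m_4<1$ still hold at $\xi=1$. By \eqref{eq:gap}, also $m_1,m_2<1$ at $\xi=1$. By continuity, there is $c\in(0,\ve)$ such that all four numbers are less than $1-5c$ at $\xi=1+2c$. This proves (G3). Finally, the left side of (G2) divided by $x$ converges to $\Phi(\lambda-\eta,1+2c)\le m_1$, which proves (G2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:poisson}}\label{sec:poissonproof}

\begin{proof}
Write $\cG:=\cG_y$. Since $y\ge c^{-2}$, both $x$ and $cx$ tend to infinity. Fix $\kappa'\in(\kappa,1)$.

\emph{Step 1: The tail exponent.} By \eqref{eq:ty} and $V(1)-V(\lambda)=\lambda^{-a}$, uniformly in $i\in\cI$,
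\[
t-s_i=(1+o(1))\,x/\varphi,\qquad v_i=(1+o(1))\,x .
\]
Put $\bar v:=f((\lambda+2\ve)x)(t-\sigma_y)$, which is also $(1+o(1))x$. For fixed $A$, \eqref{eq:pi} gives, uniformly in $i$ and in $v_i<v\le\bar v+A$,
\begin{equation}\label{eq:slope}
-\frac{d}{dv}\log p_i(v)=\frac{h'(v/(t-s_i))}{t-s_i}\sim\frac{\varphi h'(\varphi)}x\sim\frac{\alpha h(\varphi)}x=\alpha\lambda=\kappa .
\end{equation}

If $L_i>\bar v$ for some $i\in\cI$, then (G4) fails. Given $\cG$, this has probability at least $1-e^{-\nu(\bar v)}$. Hence $\nu(\bar v)\to0$ in probability, and $z\le\bar v$ with high probability. On that event, \eqref{eq:slope} and $z\ge\max_iv_i$ yield
\begin{equation}\label{eq:nubounds}
\nu(z+A)=e^{-\kappa A}+o(1)\quad(A\ge0\text{ fixed}),\qquad \nu(z-u)\le e^{\kappa'u}\quad(\text{all }u\ge0).
\end{equation}
Consequently, for $A\ge0$,
\begin{equation}\label{eq:smallpoints}
E\Big[\sum_{i\in\cI}e^{L_i-z}1_{\{L_i\le z-A\}}\,\Big|\,\cG\Big]\le\int_{-\infty}^{-A}e^u\nu(z+u)\,du\le\frac{e^{-(1-\kappa')A}}{1-\kappa'} .
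\end{equation}
The conditional mean number of $i$ with $L_i>z$ is $1$. The conditional probability that some $L_i$ exceeds $z+A$ is at most $\nu(z+A)$. Together with \eqref{eq:nubounds} and \eqref{eq:smallpoints}, this shows that $S:=\sum_{i\in\cI}e^{L_i-z}$ is bounded in probability.

\emph{Step 2: Sizes of the early pioneers.} On (G4), $f(y)<F_i\le f((\lambda+2\ve)x)$ for $i\in\cI$. So $F_i/\varphi\to1$ uniformly in $i$. We have $Z_i(t+u/\varphi)=Y_i(L_i+uF_i/\varphi)$, and the argument of $Y_i$ is at least $x/2$ for $|u|\le A$, once $x$ is large. Put
\[
\Delta_i:=\sup_{v\ge x/2}|e^{-v}Y_i(v)-\zeta_i| .
\]
On (G4), for large $x$,
\[
\sup_{|u|\le A}\big|e^{-z}(Z_i(t+u/\varphi)-1)-e^uw_i\big|\le e^{2A}e^{L_i-z}\big(\Delta_i+o(1)\zeta_i+e^{-x/2}\big).
\]
Given $\cG$ and the fitnesses $(F_i)_{i\in\cI}$, the $Y_i$ are Yule processes. By \eqref{eq:yule}, the sum of the right side over $\cI$ has conditional mean $o(1)S$. It therefore tends to $0$ in probability.

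\emph{Step 3: The other families.} Consider a newly founded family with fitness of law $\mu$. Let $b(v)$ be the expected number of clonal births within time $v$ in this family and its descendant families, counting only lines along which all fitnesses, including the first, are at most $f(y)/2$. For $\rho\ge f(y)$, put
\[
q:=E\Big[\frac F{\rho-F};\,F\le f(y)/2\Big]\le\frac{2E[F]}{f(y)} .
\]
Summing over generations as in Lemma \ref{lem:moments}, we get, for large $y$,
\[
\rho\int_0^\infty e^{-\rho v}b(v)\,dv=\frac q{1-\theta q}\le\frac{C}{f(y)} .
\]
Pioneer $i$ produces mutants at mean rate $\theta F_ie^{F_iv}$ at age $v$. Take $\rho=F_i$. Given $\cG$ and the fitnesses of the early pioneers, the expected number of clonal births among the followers of $i$, up to time $s_i+v_0$, is
\[
\int_0^{v_0}\theta F_ie^{F_iv}b(v_0-v)\,dv\le\frac{C}{f(y)}\,e^{F_iv_0}.
\]
With $v_0=t+A/\varphi-s_i$, the sum of these bounds is at most $Ce^{2A}Se^z/f(y)$ on (G4). Thus the number of clonal births among all followers by time $t+A/\varphi$, divided by $e^z$, tends to $0$ in probability.

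Since $cx\to\infty$, we eventually have $t+A/\varphi\le t_y(1+2c)$. By (G3), the families that are neither early pioneers nor followers then contain at most $e^{(1-4c)x}$ individuals. Both counts are increasing in time, so both bounds hold simultaneously at all times $t+u/\varphi$ with $|u|\le A$.

\emph{Step 4: A lower bound on $z$.} Steps 1--3 show that, with high probability,
\[
B(t)\le e^zS'+e^{(1-4c)x},
\]
where $S'$ is bounded in probability. By (G1) and \eqref{eq:lln}, also $B(t)\ge e^{(1-3c/2)x}/(2+2\theta)$ with high probability. As $cx\to\infty$, it follows that
\begin{equation}\label{eq:zlower}
z\ge(1-2c)x\qquad\text{with high probability}.
\end{equation}
Hence $e^{(1-4c)x-z}\to0$ in probability. With Steps 2 and 3, this proves part (2).

\emph{Step 5: Poisson convergence.} By (G2) and \eqref{eq:zlower}, $z-\max_iv_i\ge2cx\to\infty$ with high probability. So \eqref{eq:slope} applies on both sides of $z$. For every $u\in\mathbb R$ it gives, in probability,
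\[
\nu(z+u)\to e^{-\kappa u},\qquad\max_{i\in\cI}p_i(z+u)\to0 .
\]
Along subsequences, we may assume that these limits hold almost surely for all rational $u$. Given $\cG$, the pairs $(L_i,\zeta_i)$ are independent, and $\zeta_i$ is standard exponential and independent of $L_i$. We use the Poisson limit theorem for null arrays \cite[Chapter 4]{kallenberg}: independent points, each with uniformly small probability of falling in a given compact set, converge to a Poisson process if the sum of their laws converges vaguely to its intensity. On $(-\infty,\infty]\times[0,\infty]$, it shows that the points $(L_i-z,\zeta_i)$ converge in distribution to a Poisson process with intensity $\kappa e^{-\kappa u}du\,e^{-\zeta}d\zeta$.

For each $A$, the finitely many weights $w_i$ with $L_i>z-A$ therefore converge jointly. By \eqref{eq:smallpoints}, the sum of the remaining weights tends to $0$ in probability as $A\to\infty$, uniformly in the limit along the sequence. The same holds for the limiting process, since $\kappa<1$. Thus the ranked weights converge in $\ell^1$ to the ranked points $\zeta e^u$. These form a Poisson process whose mean number of points above $w$ is $E[\zeta^\kappa]w^{-\kappa}=\Gamma(1+\kappa)w^{-\kappa}$. This proves part (1).
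\end{proof}

\subsection{Proof of Theorem \ref{thm:as}}\label{sec:asproof}

\begin{proof}
Put $x:=\log n$ and $t:=\tau_n$, so that $\log N(t)\sim x$.

(1) By \eqref{eq:records} and regular variation, almost surely,
\[
\sigma_{2y}-\sigma_y\sim V(2)\frac y{f(y)}\sim\frac1\kappa\int_y^{2y}\frac{dv}{f(v)} .
\]
Since $K_y\to\infty$, we have $\sigma_y\to T_\infty$. Summing over dyadic blocks shows that $T_\infty=\infty$ exactly when \eqref{eq:nonexpl} holds, and that then $\sigma_x\sim\kappa^{-1}\int_{y_0}^xdv/f(v)$. By Proposition \ref{prop:records}, $t-\sigma_x=o(x/f(x))$. This is negligible, because the integral is at least $x/(2f(x))$ for large $x$.

(2) For every $\delta>0$, eventually $\sigma_{(1-\delta)x}<t<\sigma_{(1+\delta)x}$. This gives the statement about the largest fitness. By \eqref{eq:layers}, \eqref{eq:gap} and \eqref{eq:profile}, the family $K_{\lfloor\lambda x\rfloor}$ has size at least $e^{x-o(x)}$ at time $t$.

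Now let $j=j_n$ satisfy $Z_j(t)=e^{x-o(x)}$. By \eqref{eq:yule} and the Borel--Cantelli lemma, $\sup_ve^{-v}Y_l(v)\le l^{o(1)}$ almost surely as $l\to\infty$. As $j\le n+1$, it follows that
\begin{equation}\label{eq:leader}
F_j(t-s_j)\ge x-o(x).
\end{equation}
Since $t=o(x)$, we have $F_j>f(y_0)$ for large $n$. Choose the integer $y$ with $f(y)<F_j\le f(y+1)$. Then $\sigma_y\le s_j\le t$, so $y\le2x$ and $\rho_y(t-\sigma_y)\ge x-o(x)$. By \eqref{eq:gap} and \eqref{eq:profile}, $y\sim\lambda x$. Hence $F_j\sim\lambda^af(x)=\kappa f(x)$.

Moreover, $F_j(t-\sigma_y)=x+o(x)$ by \eqref{eq:profile}. Comparing with \eqref{eq:leader} gives $s_j-\sigma_y=o(x/f(x))$. Proposition \ref{prop:records} now yields $\log N(s_j)\sim\lambda x$. Since $j=M(s_j)$, \eqref{eq:lln} gives $\log j\sim\lambda x$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:bb}}\label{sec:corproof}

\begin{proof}
At time $\tau_{2n-1}$ we have $B=n-1$ and $P_k=d_k(n)/(n-1)$. So parts (1) and (4) follow from Theorems \ref{thm:pd}(2) and \ref{thm:as}(2).

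Let $(P_k)$ have law $\PD(\kappa)$. The beta law of a size-biased pick gives, for measurable $g\ge0$ on $(0,1)$,
\[
E\sum_kg(P_k)=\frac{\sin\pi\kappa}\pi\int_0^1g(v)\,v^{-1-\kappa}(1-v)^{\kappa-1}dv .
\]
The probability in (2) is $E\sum_k(d_k(n)/n)^2$. The sum is a bounded continuous function of the ranked sequence, and $g(v)=v^2$ gives the limit $1-\kappa$. The count in (3) is at most $1/u$, and it is continuous at sequences with no coordinate equal to $u$. Take $g=1_{(u,1)}$, and note that $-\kappa^{-1}((1-v)/v)^\kappa$ is an antiderivative of $v^{-1-\kappa}(1-v)^{\kappa-1}$.
\end{proof}

\end{document}
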